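\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\eb}{\bar{\varepsilon}}
\begin{document}
\title{{\LARGE SHARP CONDITIONS FOR THE BIRTH OF A WHITE HOLE}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a ball of charged dust, of mass $M$ and charge $Q$,
can fall into its own black hole and leave through a white hole with no
singularity in the matter. If the charge-to-mass ratio of the dust is at most
$\eb$, this is possible if and only if $M<(2\eb^{2}-1)|Q|$. Negative enclosed
energy can be avoided if and only if $M<\eb|Q|$. The bounce can precede the
Cauchy horizon if and only if $r_{+}<\eb|Q|$, where $r_{+}$ is the horizon
radius. In the last range we also construct slowly rotating bounces, with exact
Kerr-Newman black and white holes.
\end{abstract}
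\maketitle

\begin{center}
{\large SHARP CONDITIONS FOR THE BIRTH OF A WHITE HOLE}
\end{center}

\bigskip

This letter finds the exact range of masses and charges for which a collapsing
ball of dust can bounce into a white hole in classical general relativity.

\bigskip

Berman$^{(1)}$ proposed that the energy enclosed by a body collapsing to a
Kerr-Newman black hole$^{(2)}$ becomes negative, and that the resulting
repulsion reverses the collapse at finite density. He did not solve the
equations of motion. The conclusion cannot hold in general, since the surface
of a neutral spherical body cannot turn around inside $r=2M$.

For charged bodies, bounces go back to Novikov$^{(3)}$ and, for infinitely thin
shells, to de la Cruz and Israel$^{(4)}$. In an extended body the obstacle is
shell crossing, where the density diverges. Ori$^{(5)}$ proved that it is
unavoidable for weakly charged dust. Krasi\'{n}ski and Bolejko$^{(6,7)}$
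examined a borderline case left open by that theorem and found it singular too.
They also report that Ori found, but did not publish, a regular example with
strongly charged dust. Kehle and Unger$^{(8)}$ constructed smooth bouncing
beams of charged Vlasov matter that form Reissner-Nordstr\"{o}m black holes,
for sufficiently small particle mass. Kehle and Melo de Oliveira$^{(9)}$
recently showed that dust can form an extremal horizon whenever its charge
exceeds its mass; their theorem concerns the horizon and not the later fate of
the dust. To our knowledge, no necessary and sufficient condition for a regular
bounce has been given. We obtain three such conditions, for all values of $Q/M$,
and then include slow rotation.

\bigskip

We set $G=c=1$. The dust has four-velocity $U$, density $\rho$ and current
$\ep\rho U$. The specific charge $\ep$ is constant along each dust line, but may
vary from one line to another. This matter obeys the dominant and strong energy
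conditions. In spherical symmetry, let $R$ be the area radius, and let a dot
denote the derivative along $U$. As the energy inside a sphere we use the
invariant Misner-Sharp energy, in place of the expression of Ref.~1:
\begin{equation}
E=\frac{R}{2}\left(1-\nabla^{\mu}R\,\nabla_{\mu}R\right).
\end{equation}
For $M>0$ and $|Q|\leq M$, write $f=1-2M/r+Q^{2}/r^{2}$ and
$r_{\pm}=M\pm\sqrt{M^{2}-Q^{2}}$.

By a \emph{passage} we mean a spherical solution of the Einstein-Maxwell-dust
equations with the following properties.

\begin{enumerate}
\item[(i)] The dust fills a ball, with $\rho>0$ in its interior. The ball is
matched, without a surface layer, to the extended Reissner-Nordstr\"{o}m
spacetime with parameters $(M,Q)$.

\item[(ii)] The solution is smooth on the closed ball, centre included, and
every dust line has infinite proper length in both directions. In particular,
shells never cross.

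\item[(iii)] Every shell has a turning point, where $\dot{R}=0$ and
$\ddot{R}>0$. The surface turns at a radius smaller than $r_{+}$.
\end{enumerate}

We shall see that the surface necessarily comes from infinity and returns to
infinity. It therefore enters a black hole and leaves a white hole, in a second
exterior region. A passage is \emph{predictable} if its turning points lie in
the interior of the future domain of dependence of an asymptotically flat
spacelike slice ending in the first exterior region.

\bigskip

\textbf{Theorem 1.} \emph{Let $M>0$, $|Q|\leq M$ and $\eb>0$. Among dust balls
with $|\ep|\leq\eb$:}

\begin{enumerate}
\item[(a)] \emph{A passage exists if and only if $M<(2\eb^{2}-1)|Q|$.}

\item[(b)] \emph{A passage with $E\geq0$ throughout the ball exists if and only
if $M<\eb|Q|$. The same inequality is necessary and sufficient for a passage
with constant specific charge $|\ep|=\eb$.}

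\item[(c)] \emph{A predictable passage exists if and only if $r_{+}<\eb|Q|$.}
\end{enumerate}

\emph{In each case the passage can be chosen with uniformly bounded density, and
with an asymptotically flat initial slice $\Sigma\simeq\mathbb{R}^{3}$ foliated
by untrapped spheres. Unless $\ep$ is required to be constant, it can also be
chosen $C^{\infty}$ across the surface.}

\bigskip

For constant $\ep$, our examples have a finite jump of density at the surface,
as in the Oppenheimer-Snyder model. The theorem also locates the role of
negative energy. In the range $\eb|Q|\leq M<(2\eb^{2}-1)|Q|$ passages exist, and
every one of them reaches $E<0$. For smaller masses negative energy is not
needed, and for larger masses there is no passage.

\bigskip

We begin with the field equations. They were reduced by Vickers$^{(10)}$ and
integrated by Ori$^{(11)}$. We derive them in a form that remains regular at
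turning points.

Label the shells by $x\in[0,x_{b}]$, with the centre at $x=0$. Let $X$ be the
outward unit radial vector orthogonal to $U$, and put $\xi=1/(Xx)$ and $W=XR$.
Thus $\xi\,dx$ is the proper distance between neighbouring shells, and (ii)
gives $\xi>0$. If $\nabla_{U}U=\alpha X$, then
$[U,X]=\alpha U-(\dot{\xi}/\xi)X$. The enclosed rest mass $N$ and charge $q$
depend only on $x$, and the matter and Maxwell equations read
\begin{equation}
N_{x}=4\pi R^{2}\rho\,\xi,\qquad q_{x}=\ep N_{x},\qquad
\alpha=\frac{Z}{R^{2}},\qquad Z:=\ep q.\label{matter}
\end{equation}
Define $m=E+q^{2}/2R$, so that
\begin{equation}
W^{2}-\dot{R}^{2}=1-\frac{2m}{R}+\frac{q^{2}}{R^{2}}.\label{mass}
\end{equation}
With $F=m/R^{2}-q^{2}/R^{3}$, the Einstein equations in the plane of $U$ and $X$
are
\begin{equation}
\ddot{R}=\alpha W-F,\qquad\dot{W}=\alpha\dot{R},\qquad
XW-\frac{\dot{\xi}}{\xi}\dot{R}=F-4\pi R\rho.\label{einstein}
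\end{equation}
The second equation can be integrated at once, and together with the commutator
it gives $X\dot{R}=W\dot{\xi}/\xi$. Differentiating (\ref{mass}) along $U$ and
$X$, we then find
\begin{equation}
W=\Gamma(x)-\frac{Z}{R},\qquad\dot{m}=0,\qquad m_{x}=\Gamma N_{x}.\label{W}
\end{equation}
At the centre $N=q=m=0$ and $\Gamma=1$. At the surface $m=M$ and $q=Q$. Put
\[
y=Z-N,\qquad A=\Gamma Z-m,\qquad B=Z^{2}-q^{2},\qquad C=\Gamma^{2}-1.
\]
Equation (\ref{mass}) and the first of (\ref{einstein}) become
\begin{equation}
\dot{R}^{2}=P(x,R):=C-\frac{2A}{R}+\frac{B}{R^{2}},\qquad
\ddot{R}=\frac{A}{R^{2}}-\frac{B}{R^{3}}.\label{motion}
\end{equation}
After substitution of (\ref{W}), the third of (\ref{einstein}) becomes
\begin{equation}
\dot{\xi}\dot{R}-\xi\ddot{R}=\Gamma_{x}-\frac{y_{x}}{R}.\label{wronski}
\end{equation}
Finally, $(q^{2})_{x}=2ZN_{x}$ and $m_{x}=\Gamma N_{x}$ give the identities
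\begin{equation}
B_{x}=2Zy_{x},\qquad
\partial_{x}P=2\left(\Gamma-\frac{Z}{R}\right)
\left(\Gamma_{x}-\frac{y_{x}}{R}\right).\label{ident}
\end{equation}

\bigskip

We first prove necessity. Write $k=\eb^{2}-1$, and denote values at a turning
point by the subscript $0$.

\bigskip

\textbf{Lemma 1.} \emph{In a passage, every shell with $x>0$ has $y_{x}>0$.
Consequently $|\ep|>1$, $|q|>N$, $k>0$, and}
\begin{equation}
\Gamma>1,\qquad
\Gamma^{2}-1>\frac{B}{R_{0}^{2}}\geq\left(1+\frac{1}{k}\right)
\frac{y^{2}}{R_{0}^{2}}.\label{key}
\end{equation}

\emph{Proof.} By (\ref{wronski}), $\Gamma_{x}-y_{x}/R_{0}=-c$, where
$c=\xi_{0}\ddot{R}_{0}>0$. Suppose that $y_{x}\leq0$. Then the right side of
(\ref{wronski}) is at most $-c$ as long as $R\geq R_{0}$. At a first later zero
of $\dot{R}$, the left side would be $-\xi\ddot{R}\geq0$. Hence $\dot{R}>0$ at
all later times. By (\ref{motion}), $\dot{R}$ is also bounded. Therefore
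\[
\frac{d}{d\tau}\frac{\xi}{\dot{R}}\leq-\frac{c}{\sup\dot{R}^{2}},
\]
and $\xi$ vanishes at a finite proper time $\tau$. This contradicts (ii).

Thus $y>0$, that is, $Z>N$. Integration of $(q^{2})_{x}=2ZN_{x}$ gives $|q|>N$.
By (\ref{ident}), $B=(\ep^{2}-1)q^{2}>0$, so $|\ep|>1$ and $k>0$. Since
$Z\leq\eb^{2}N$, we have $N\geq y/k$, and
\[
B=\int2(y+N)\,dy\geq(1+1/k)\,y^{2}.
\]
At the turning point, (\ref{motion}) gives
$C=2R_{0}\ddot{R}_{0}+B/R_{0}^{2}>B/R_{0}^{2}$. In particular $|\Gamma|>1$, and
$\Gamma>1$ by continuity from the centre. $\square$

\bigskip

Since $B$ and $C$ are positive, $R_{0}$ is the larger of the two roots of $P$.
It is simple, and so depends smoothly on $x>0$. Moreover, every shell comes from
$R=\infty$ and returns there, with asymptotic Lorentz factor $\Gamma$.

\bigskip

\textbf{Lemma 2.} \emph{In a passage, the function}
\begin{equation}
L(x):=W_{0}+\frac{N}{R_{0}}=\Gamma-\frac{y}{R_{0}}
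\end{equation}
\emph{satisfies $0<L<1$ for all $x>0$.}

\emph{Proof.} Positivity follows from (\ref{key}). Differentiate
$P(x,R_{0}(x))=0$. Using $\partial_{R}P=2\ddot{R}$, (\ref{wronski}) and
(\ref{ident}), we get $dR_{0}/dx=W_{0}\xi_{0}$. Hence
\[
L_{x}=-\frac{\xi_{0}}{R_{0}^{2}}\left(R_{0}^{2}\ddot{R}_{0}-yW_{0}\right)
=-\frac{\xi_{0}}{R_{0}^{2}}\left(NW_{0}-m+\frac{q^{2}}{R_{0}}\right).
\]
Eliminating $m$ by means of (\ref{mass}),
\begin{equation}
L_{x}=-\frac{\xi_{0}}{2R_{0}}
\left(L^{2}-1+\frac{q^{2}-N^{2}}{R_{0}^{2}}\right).
\end{equation}
So $L_{x}<0$ wherever $L\geq1$. If $L(x_{1})\geq1$, then $L$ is strictly
decreasing on $(0,x_{1}]$, and its limit at the centre exceeds $1$. This is
impossible, because $L<\Gamma$ and $\Gamma\rightarrow1$. $\square$

\bigskip

\emph{Proof of necessity in Theorem 1.} Lemma 2 gives $y/R_{0}>\Gamma-1>0$.
Inserting this in (\ref{key}), we obtain $\Gamma+1>(1+1/k)(\Gamma-1)$, or
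\begin{equation}
\Gamma<1+2k=2\eb^{2}-1.\label{gamma}
\end{equation}
Since $M=\int\Gamma\,dN$ and $N(x_{b})<|Q|$, the inequality in (a) follows.

Now consider the turning point of the surface. There $f(R_{0})=W_{0}^{2}\geq0$
and $R_{0}<r_{+}$, so $p:=|Q|/R_{0}>1$. Put $s=1-W_{0}$. Lemma 2 gives
$s>N/R_{0}\geq p/\eb$. By (\ref{mass}), $M/|Q|=[p^{2}+s(2-s)]/2p$. This
expression increases with $p$ for $p>1$, because $s(2-s)\leq1$. Replacing $p$ by
$\eb s$, we find
\begin{equation}
\frac{M}{|Q|}<\frac{2+k(1-W_{0})}{2\eb}.\label{master}
\end{equation}
If $E\geq0$ at this point, then $W_{0}\geq-1$, and (\ref{master}) gives
$M<\eb|Q|$.

If $|\ep|=\eb$ is constant, then $y=kN$ and $B=k(k+1)N^{2}$. With $n=N/R_{0}$ we
have $\Gamma=L+kn$, and (\ref{key}) becomes $kn(2L-n)>1-L^{2}$. Hence $n<2L$ and
$|W_{0}|=|L-n|<1$ on every shell. So $E>0$ at each turning point, and therefore
at all times, since $E=m-q^{2}/2R$ increases with $R$. This proves necessity in
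both parts of (b).

For (c), write the exterior metric as $-f\,dv^{2}+2\,dv\,dr+r^{2}d\Omega^{2}$.
The surface satisfies
\begin{equation}
\dot{v}\,(W-\dot{R})=1.\label{vdot}
\end{equation}
The smooth function $W-\dot{R}$ is positive at early times. If $W_{0}\leq0$, it
has a first zero at or before the turning point, and $v\rightarrow\infty$ there.
The causal past of the turning point then meets the initial slice in a
noncompact set. This cannot happen in the interior of the domain of dependence.
Predictability therefore requires $W_{0}>0$, and (\ref{master}) gives
$2M/|Q|<\eb+1/\eb$. As $\eb>1$, this is equivalent to $r_{+}<\eb|Q|$. $\square$

\bigskip

We turn to sufficiency. The next lemma gives a condition, at the bounce alone,
that excludes shell crossing for all time.

Consider smooth profiles $N,q,m,\ep,\Gamma$ on $[0,x_{b}]$, with
$q_{x}=\ep N_{x}$ and $m_{x}=\Gamma N_{x}$. Call them \emph{admissible} if the
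following three conditions hold.

\begin{enumerate}
\item[(A1)] $N_{x}>0$ on $(0,x_{b})$. On $(0,x_{b}]$ we have $y_{x}>0$,
$\Gamma>1$ and $A>\sqrt{BC}$. We then put $\kappa=\sqrt{A^{2}-BC}$ and
$R_{0}=(A+\kappa)/C$, so that $P(x,R_{0})=0$ and $\kappa=A-B/R_{0}$.

\item[(A2)] $\Gamma_{x}=(1-\theta)\,y_{x}/R_{0}$, where $0<\theta(x)\leq1/2$.

\item[(A3)] Near and at $x=0$, the quantities $N/x^{3}$, $q/x^{3}$, $m/x^{3}$,
$y/x^{3}$, $\kappa/x^{3}$, $(\Gamma-1)/x^{2}$, $R_{0}/x$ and $\theta$ are smooth
positive functions of $x^{2}$.
\end{enumerate}

\textbf{Lemma 3.} \emph{Admissible profiles with $R_{0}<q\leq m$ at $x_{b}$
define a time-symmetric passage, in which}
\begin{equation}
\xi\geq\xi_{0},\qquad\rho\leq\rho_{0}\,R_{0}^{2}/R^{2}.\label{bound}
\end{equation}
\emph{It has an initial slice $\Sigma$ as in Theorem 1. It is predictable if
$W_{0}>0$ at $x_{b}$.}

\emph{Proof.} For each $x>0$, solve the second of (\ref{motion}) with $R=R_{0}$
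and $\dot{R}=0$ at $\tau=0$. Since $B>0$ by (\ref{ident}), the solution exists
for all $\tau$, with $R\geq R_{0}$ and $\ddot{R}\geq\kappa/R^{2}$. Define $\xi$
and $\beta$ by
\begin{equation}
\ddot{\xi}=V\xi+\frac{y_{x}}{R^{2}},\qquad
\dot{\beta}=\frac{Z\xi}{R^{2}},\qquad
V:=-\frac{2A}{R^{3}}+\frac{3B}{R^{4}},\label{xi}
\end{equation}
with $\xi=\xi_{0}:=\theta y_{x}R_{0}/\kappa$ and $\dot{\xi}=\beta=0$ at
$\tau=0$. Equation (\ref{wronski}) holds at $\tau=0$ by (A2). Its two sides have
the same $\tau$-derivative, so it holds always.

\emph{Absence of shell crossing.} Put $z=1-R_{0}/R$. Then
$\ddot{R}\geq(1-z)^{2}\ddot{R}_{0}$, and
$\xi_{0}\ddot{R}_{0}=\theta y_{x}/R_{0}$. For $\tau>0$, equation
(\ref{wronski}) gives
\begin{equation}
\dot{R}^{2}\frac{d}{d\tau}\frac{\xi-\xi_{0}}{\dot{R}}
=\frac{y_{x}}{R_{0}}(z-\theta)+\xi_{0}\ddot{R}
\geq\frac{y_{x}}{R_{0}}\left[(1-2\theta)z+\theta z^{2}\right]\geq0.
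\end{equation}
The quotient $(\xi-\xi_{0})/\dot{R}$ tends to zero with $\tau$, and $\xi$ is even
in $\tau$. Thus $\xi\geq\xi_{0}>0$. With $\rho$ defined by (\ref{matter}), this
proves (\ref{bound}).

\emph{The field equations.} Take the metric
\begin{equation}
g=-(d\tau-\beta\,dx)^{2}+\xi^{2}dx^{2}+R^{2}d\Omega^{2},\label{metric}
\end{equation}
with $U=\partial_{\tau}$, $X=\xi^{-1}(\partial_{x}+\beta\partial_{\tau})$ and
electric field $qX/R^{2}$. The commutator shows that
$\alpha=\dot{\beta}/\xi=Z/R^{2}$, so (\ref{matter}) holds. We must check that
$XR=\Gamma-Z/R$, which means that
\[
D:=R_{x}+\beta\dot{R}-(\Gamma-Z/R)\,\xi
\]
vanishes. Differentiating $\dot{R}^{2}=P$ with respect to $x$, and using
(\ref{ident}) and (\ref{wronski}), we get
\[
\dot{R}\dot{R}_{x}-\ddot{R}R_{x}=(\Gamma-Z/R)(\dot{\xi}\dot{R}-\xi\ddot{R}).
\]
It follows that
$\dot{R}\dot{D}-\ddot{R}D=(\dot{\beta}-Z\xi/R^{2})\dot{R}^{2}=0$. So $D$ is a
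constant multiple of $\dot{R}$ for $\tau>0$. But $D$ is smooth and even in
$\tau$, while $\ddot{R}_{0}\neq0$. Hence $D=0$.

Equations (\ref{motion}) and (\ref{wronski}) now give (\ref{mass}) and
(\ref{einstein}). By the Bianchi identity, the remaining angular Einstein
equation holds wherever $dR\neq0$, and hence everywhere by continuity.

\emph{The centre.} By (A3) and smooth dependence on parameters, $R/x$, $\xi$ and
$\beta/x$ are smooth functions of $(\tau,x^{2})$ up to $x=0$. There $D=0$ says
that $\xi=R/x>0$. Thus $(\xi^{2}-R^{2}/x^{2})/x^{2}$ is smooth too. These are
the conditions for (\ref{metric}) to be smooth in Cartesian coordinates with
radius $x$. The density and the electric field are smooth as well. In particular
$\rho_{0}$ is bounded, and so is $\rho$.

\emph{The surface.} By (\ref{mass}) and (\ref{W}), the surface moves like a
radial test particle in the $(M,Q)$ spacetime, with specific charge
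$\ep(x_{b})$ and specific energy $\Gamma(x_{b})$. The induced metric is
$-d\tau^{2}+R^{2}d\Omega^{2}$ on both sides, and the principal curvatures are
$Z/R^{2}$, $W/R$, $W/R$ on both sides. The electric field is continuous. So the
matching has no surface layer. Also $R_{0}<Q\leq r_{+}$, which completes (iii).

\emph{The initial slice.} The function $R/x$ is strictly convex in $\tau$ for
every $x\in[0,x_{b}]$. By compactness, $R\geq c\,x(1+|\tau|)$ for some $c>0$.
Hence $V=O(|\tau|^{-3})$ and $y_{x}/R^{2}=O(\tau^{-2})$, uniformly in $x$.
Gronwall's inequality in (\ref{xi}) gives $\xi=O(|\tau|)$ and
$\beta=O(\log|\tau|)$.

The slices orthogonal to $U$ solve $d\tau/dx=\beta$, so they extend across the
whole ball. Label them by the central proper time $t$. Then
$\tau\rightarrow-\infty$ uniformly as $t\rightarrow-\infty$. On the slice
$t=-T$, with $T$ large, we therefore have $W>0$ and $2m/R<1$, and so
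$W>|\dot{R}|$. Its spheres are untrapped, and its boundary lies in $r>r_{+}$. A
spacelike continuation that is static near infinity gives $\Sigma$.

\emph{Predictability.} The turning points form the slice $t=0$. If $W_{0}>0$ at
the surface, then by (\ref{vdot}) $v$ is finite up to this slice and slightly
beyond it. Continue the slice outwards as a graph $v=v(r)$, with $v'>0$ and
$fv'<2$, and with $v'=1/f$ near the ball and near infinity. This gives a
spacelike hypersurface $\Lambda^{-}$ that ends in the first exterior region. The
$v$-translates of the graph extend $t$ to a time function.

Choose $\Sigma$ to coincide with $\Lambda^{-}$ near infinity. The region between
the two has compact closure and carries a time function. Thus every inextendible
causal curve that meets one of them meets the other. The same argument applies
to a slice with small $t>0$. Hence the turning points lie in the interior of the
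domain of dependence of $\Sigma$. $\square$

\bigskip

\emph{Proof of sufficiency in Theorem 1.} Put $\mu=M/|Q|\geq1$. By scaling and
charge conjugation, it is enough to find admissible profiles with $m/q=\mu$ and
$R_{0}<q$ at the surface. They will describe a light core inside a dense crust.

\emph{Step 1: a limiting profile.} Let $k_{1}>0$ and $\ep_{1}=\sqrt{1+k_{1}}$.
Take a smooth function $S(N)$ on an interval $[0,N_{2}]$, with $0<S\leq k_{1}$
and with $S=k_{1}$ near $0$. Let $H''=S$ and $H(0)=H'(0)=0$, and set
\[
q=\sqrt{N^{2}+2H},\qquad\text{so that}\qquad y=H',\qquad Z=N+H'.
\]
Then $\ep\leq\ep_{1}$, because $(Z^{2})_{N}=(1+S)(q^{2})_{N}$. The profile
\begin{equation}
m_{\ast}=N+H,\qquad\Gamma_{\ast}=1+H'\label{limit}
\end{equation}
has $P=0$ at $R=1$ for every $N$. At that radius
\[
W_{\ast}=1-N,\qquad\kappa_{\ast}=A-B=H+(1-N)H'=\int_{0}^{N}(1-u)S(u)\,du.
\]
We choose $S$ and $N_{2}$ so that
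\begin{equation}
\kappa_{\ast}>0\ \text{ on }(0,N_{2}],\qquad
m_{\ast}/q>\mu\ \text{ at }N_{2}.\label{goal}
\end{equation}

For (b) and (c), take $S\equiv k_{1}$. Then $\ep\equiv\ep_{1}$,
$\kappa_{\ast}=k_{1}N(1-N/2)$ and $m_{\ast}/q=(1+k_{1}N/2)/\ep_{1}$. The last
ratio equals $\ep_{1}$ at $N=2$ and $(\ep_{1}+1/\ep_{1})/2$ at $N=1$. So
(\ref{goal}) holds with some $N_{2}<2$ if $\mu<\ep_{1}$. It holds with some
$N_{2}<1$ if $r_{+}<\ep_{1}|Q|$, and then $W_{\ast}>0$. We take $\ep_{1}=\eb$ if
constant specific charge $\eb$ is required, and $\ep_{1}$ slightly below $\eb$
otherwise.

For (a), choose $0<k_{1}<k$ and $1<b<2$ with $1+k_{1}b>\mu$. Consider first the
step function $S$ equal to $k_{1}$ on $[0,b]$ and to $0$ afterwards. For
$N\geq b$ it gives
\[
\kappa_{\ast}=k_{1}b(1-b/2)>0,\qquad H=k_{1}b(N-b/2).
\]
Hence $m_{\ast}/q\rightarrow1+k_{1}b$ as $N\rightarrow\infty$, and (\ref{goal})
holds for large $N_{2}$. Fix such an $N_{2}$, and replace the step function by
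an allowed smooth $S$ close to it in $L^{1}$. Then (\ref{goal}) persists, since
$\kappa_{\ast}>0$ is automatic for $N\leq1$.

In all cases $q>N$ and
\[
m_{\ast}-q=\tfrac{1}{2}(q-N)(q+N-2).
\]
Thus $q+N>2$ at $N_{2}$, while $q+N<2$ at the point where $q=1$. Just beyond
that point there is an $N_{1}<N_{2}$ such that
\begin{equation}
q>1\ \text{ on }[N_{1},N_{2}],\qquad
m_{\ast}/q<1\leq\mu\ \text{ at }N_{1}.\label{low}
\end{equation}

\emph{Step 2: a regular centre.} Keep $q(N)$, and let $\delta>0$ be small. For
$N=\delta x^{3}$ with $0\leq x\leq1$, put
\[
\Gamma=1+k_{1}\delta x^{2},\qquad
m=\delta x^{3}\left(1+\tfrac{3}{5}k_{1}\delta x^{2}\right).
\]
Up to factors that are analytic in $\delta x^{2}$ and equal to $1$ at
$\delta x^{2}=0$, we have $A=\kappa=k_{1}\delta x^{3}$, $R_{0}=x$, $W_{0}=1$ and
$\theta=1/3$. So this core is admissible for small $\delta$.

For $\delta\leq N\leq N_{2}$, continue it by the differential equations
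\begin{equation}
m_{N}=\Gamma,\qquad
\Gamma_{N}=\frac{(1-\theta(N))\,S(N)}{R_{0}(N,m,\Gamma)}.\label{ode}
\end{equation}
Their right sides are smooth on the open set where $\Gamma>1$ and
$A>\sqrt{BC}$.

Take first $\theta\equiv0$ on this interval. By (\ref{ident}), $R_{0}$ is then
constant, and so is $L=\Gamma-y/R_{0}$. Both constants are $1+O(\delta)$.
Differentiating $\kappa=A-B/R_{0}$ gives $\kappa_{N}=S\,(L-N/R_{0})$. Hence, as
$\delta\rightarrow0$, the functions $m,\Gamma,\kappa$ converge uniformly to
$m_{\ast},\Gamma_{\ast},\kappa_{\ast}$. For small $\delta$, the function
$\kappa$ is positive for $N\leq1/2$ because it increases there, and for
$N\geq1/2$ by this convergence. So the solution stays in the open set up to
$N_{2}$.

Fix such a $\delta$. Now take a smooth $\theta$ with values in $(0,1/2]$, which
continues that of the core and has small integral over $[\delta,N_{2}]$. By
Gronwall's inequality, the solution of (\ref{ode}) exists up to $N_{2}$ and is
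uniformly close to the previous one. We thus have admissible profiles that are
as close as we wish to (\ref{limit}) on $[\delta,N_{2}]$, with $R_{0}$ close to
$1$.

By (\ref{goal}), (\ref{low}) and the intermediate value theorem, there is a
point of $(N_{1},N_{2})$ at which $m/q=\mu$ and $R_{0}<q$. Place the surface
there. Lemma 3 gives a passage, which is predictable in case (c). In case (b) it
has $E\geq0$, as we showed for every passage with constant $\ep$.

\emph{Step 3: a smooth surface.} Suppose that $\ep_{1}<\eb$, and use $N$ as the
label $x$ near $[N_{1},N_{2}]$. Choose smooth functions $\chi(w)$ and $\psi(w)$
as follows. The first vanishes for $w\leq0$, is positive for $w>0$, equals
$w^{-2}e^{-1/w}$ for small $w>0$, and equals $1$ for $w\geq1$. The second
vanishes for $w\geq1$ and has $\psi'<0$ for $w<1$.

For $x_{b}\in[N_{1},N_{2}]$ and small $\eta>0$, put $w=(x_{b}-x)/\eta$. In the
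layer $w\leq1$, replace the profiles by the solution of
\begin{equation}
N_{x}=\chi(w),\qquad\ep=\ep_{\mathrm{old}}(N)+\eta\psi(w),\label{edge}
\end{equation}
together with $q_{x}=\ep N_{x}$, $m_{x}=\Gamma N_{x}$ and (A2), keeping
$\theta(N)$. Then
\[
y_{x}=(S+O(\eta))\,\chi-q\psi'
\]
is positive and bounded. The surface values of $N,q,m,\ep,\Gamma$ change by
$O(\eta)$ and depend continuously on $x_{b}$. For small $\eta$ the profiles are
therefore admissible, $\ep<\eb$, and some $x_{b}$ again gives $m/q=\mu$. The
strict inequalities $R_{0}<q$, $|W_{0}|<1$ in case (b), and $W_{0}>0$ in case
(c) persist.

These profiles extend smoothly beyond $x_{b}$, with $N$ constant. So
(\ref{metric}) extends smoothly across the surface as an electrovacuum solution,
which is the $(M,Q)$ solution by Birkhoff's theorem. $\square$

\bigskip

We now allow the body to rotate.

\bigskip

\textbf{Theorem 2.} \emph{Let $0<|Q|<M$ and $r_{+}<\eb|Q|$. Take the smooth
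predictable passage constructed above, and any sufficiently large $T$. For all
sufficiently small $|a|$, there is a smooth solution of the
Einstein-Maxwell-dust equations, with $|\ep|<\eb$, that has the following
properties.}

\emph{It starts from an asymptotically flat slice $\mathbb{R}^{3}$, foliated by
untrapped spheres, on which the dust has compact support. It forms a black hole
that is exactly Kerr-Newman, with parameters $(M,Q,a)$, at late advanced times.
The dust bounces within the domain of dependence of the initial slice, and
leaves through a white hole that is exactly Kerr-Newman at early retarded times.
On the part $|t|\leq T$ of the body, the solution converges smoothly to the
spherical one as $a\rightarrow0$. In particular its density there is bounded.}

\bigskip

We use the theorem of Choquet-Bruhat and Friedrich$^{(12)}$. It states that
smooth Einstein-Maxwell-dust data satisfying the constraints, with nonnegative
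density of compact support and with $U$ extended smoothly beyond that support,
have a local development. The metric, the field and the motion of the matter do
not depend on the extension.

In wave and Lorenz gauges the evolution is a Leray hyperbolic system. A variable
$\ep$ adds only the transport equation $U\ep=0$; it enters the other equations
undifferentiated, and takes the same Sobolev index as $U$. The energy estimates
give continuous dependence on the data. Applied in finitely many time steps,
with $U$ and $\ep$ extended anew at each step, they give the usual Cauchy
stability on compact subsets of a development.

\bigskip

\emph{Proof.} Let $R_{b}=R_{0}(x_{b})<r_{-}$. On the slice $t=0$ we have
$W_{0}>0$, so $r=R_{0}(x)$ is a coordinate. The data $\mathcal{D}_{0}$ on this
slice consist of the metric and the electric two-form
\[
\frac{dr^{2}}{1-2m(r)/r+q(r)^{2}/r^{2}}+r^{2}d\Omega^{2},\qquad
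q(r)\sin\vartheta\,d\vartheta\wedge d\varphi,
\]
with zero extrinsic curvature and zero magnetic potential.

Let $\mathcal{K}_{a}$ be the corresponding Kerr-Newman data on a Boyer-Lindquist
slice, restricted to a thin annulus around $r=R_{b}$. This slice is spacelike
for small $a$. Let $\omega(r)$ be a cutoff that vanishes near the inner edge of
the annulus and equals $1$ near and beyond $R_{b}$. Put
\begin{equation}
\mathcal{D}_{a}=\mathcal{D}_{0}+\omega\,(\mathcal{K}_{a}-\mathcal{K}_{0}).
\end{equation}
These data equal $\mathcal{K}_{a}$ for $r\geq R_{b}$. The magnetic constraint
holds because we have interpolated the potential. Use the Hamiltonian, momentum
and Gauss constraints to \emph{define} the energy density $e_{a}$, momentum
density $j_{a}$ and charge density $\sigma_{a}$ of the matter. They vanish for
$r\geq R_{b}$. At $a=0$ they equal $\rho_{0}$, $0$ and $\ep\rho_{0}$.

We claim that their quotients by $\rho_{0}$ are smooth in $a$ and in position,
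on the closed ball. Only a neighbourhood of $r=R_{b}$ needs attention. There
$\mathcal{D}_{a}$ differs from $\mathcal{K}_{a}$ only in the $rr$ component of
the metric and in the electric form. The scalar curvature contains no second
$r$-derivative of that metric component. So the three densities are smooth
functions of $a$, of position, and of
\[
m(r)-M,\qquad q(r)-Q,\qquad m'(r),\qquad q'(r),
\]
and they vanish when these four quantities vanish. By Taylor's formula they are
linear combinations of the four, with smooth coefficients.

By (\ref{edge}), $\rho_{0}$ is $\chi$ times a smooth positive function, and $m'$
and $q'$ are smooth multiples of $\chi$. The other two quantities are integrals
of the form
\[
\int_{0}^{w}h(u)\chi(u)\,du=\chi(w)\,w^{2}\int_{0}^{\infty}
h\!\left(\frac{w}{1+\lambda w}\right)e^{-\lambda}\,d\lambda,
\]
with $h$ smooth; here we substituted $1/u=1/w+\lambda$. They too are smooth
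multiples of $\chi$ for small $w\geq0$. The claim follows.

For small $a$ we may therefore define, smoothly on the closed ball,
\[
\mathbf{u}_{a}=\frac{j_{a}}{e_{a}},\qquad
\rho_{a}=e_{a}\left(1-|\mathbf{u}_{a}|^{2}\right),\qquad
\ep_{a}=\frac{\sigma_{a}}{e_{a}\sqrt{1-|\mathbf{u}_{a}|^{2}}}.
\]
These are the three-velocity, density and specific charge of dust with exactly
the required sources. They converge to $0$, $\rho_{0}$ and $\ep$ as
$a\rightarrow0$. In particular $\rho_{a}>0$ inside the ball, and
$|\ep_{a}|<\eb$.

Continue $\mathcal{D}_{a}$ outwards along a graph $v=v_{a}(r)$ in ingoing
Kerr-Newman coordinates. Take the graph to depend smoothly on $a$, to be a
Boyer-Lindquist slice near $R_{b}$ and near infinity, and to give $\Lambda^{-}$
at $a=0$. For small $a$ this is a spacelike hypersurface $\Lambda_{a}^{-}$. Its
data converge smoothly on compact sets to those of $\Lambda^{-}$.

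By Cauchy stability, the past development of $\Lambda_{a}^{-}$ contains a small
perturbation of the region between $\Sigma$ and $\Lambda^{-}$. The coordinate
spheres of the perturbed $\Sigma$ remain untrapped. This follows from continuity
away from the origin, and near the origin their null expansions are dominated by
their mean curvature.

The data $\mathcal{D}_{a}$ are invariant under the simultaneous reversal of time
and of $\varphi$. This reflection gives a hypersurface $\Lambda_{a}^{+}$, which
ends in the second exterior region, together with its future development. The
hypersurfaces $\Lambda_{a}^{\pm}$ coincide on a neighbourhood of the ball, and
elsewhere they bound a region of the extended Kerr-Newman spacetime. Join that
region to the two developments. The joins are smooth by local uniqueness.

The inserted region contains the late part of the black-hole horizon and the
early part of the white-hole horizon, with their exteriors. By the reflection
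and axial symmetry, the expansion of the dust vanishes on the middle slice. This
slice lies behind the event horizon, and in the same Cauchy development as the
initial slice. $\square$

\bigskip

These theorems have definite limits. They say when a bounce is possible, and do
not say that an arbitrary collapse bounces. Even in case (c), the exit from the
white hole lies beyond a Cauchy horizon, which is expected to be
unstable$^{(13)}$, and we claim no stability there. For $|Q|<M$, the extended
vacuum region retains a timelike singularity, which the dust never meets.
Theorem 2 covers only small $a$ and a finite, arbitrarily long, interval of
time, and we prove no necessary condition in the rotating case.

\bigskip

We close with some magnitudes. For dust of constant specific charge, we found
that $E>0$ at the bounce. The halting radius of the surface therefore satisfies
\begin{equation}
\frac{Q^{2}}{2M}<R_{0}\leq r_{-}.
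\end{equation}
For $\eb=2$, conditions (a), (b) and (c) require $|Q|/M$ to exceed $1/7$, $1/2$
and $4/5$, respectively. For $|Q|=M$ all three reduce to $\eb>1$, the threshold
for horizon formation found in Ref.~9.

For protons, $\ep\approx1.1\times10^{18}$. A ball of one solar mass then
satisfies (b) once its charge exceeds about $150$~C, and (c) once it exceeds
about $300$~C. The price is paid in kinetic energy. The mean of $\Gamma$ over
the rest mass is $\ep M/|Q|\geq\ep$, so such a ball must be thrown inwards with
Lorentz factors of at least $10^{18}$.

\bigskip

\bigskip

{\large Acknowledgements}

\bigskip

Equation (\ref{wronski}) is a form of Ori's linear equation for the shell
separation$^{(11)}$, and reading its sign at a turning point is his
idea$^{(5)}$. Time-symmetric bounces were used earlier by Krasi\'{n}ski and
Bolejko$^{(6)}$ and by Kehle and Unger$^{(8)}$. The method of prescribing the
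solution near the bounce, and finding the collapsing data by evolving backwards,
follows the latter work.

\bigskip

\bigskip

{\large References}

\bigskip

1. Berman, M. S. - ``Brief History of Black-Holes'', arXiv preprint (December
2004).

2. Newman, E. T.; et al. - J. Math. Phys. \underline{6}, 918 (1965).

3. Novikov, I. D. - JETP Lett. \underline{3}, 142 (1966).

4. de la Cruz, V.; Israel, W. - Nuovo Cimento A \underline{51}, 744 (1967).

5. Ori, A. - Phys. Rev. D \underline{44}, 2278 (1991).

6. Krasi\'{n}ski, A.; Bolejko, K. - Phys. Rev. D \underline{73}, 124033 (2006);
corrected text in gr-qc/0602090.

7. Krasi\'{n}ski, A.; Bolejko, K. - Phys. Rev. D \underline{76}, 124013 (2007);
arXiv:0705.4066.

8. Kehle, C.; Unger, R. - ``Extremal black hole formation as a critical
phenomenon'', arXiv:2402.10190 (2024).

9. Kehle, C.; Melo de Oliveira, L. - ``Sharpness of the local mass-charge
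inequality for extremal black hole formation'', arXiv:2612.47328 (2026).

10. Vickers, P. A. - Ann. Inst. H. Poincar\'{e} A \underline{18}, 137 (1973).

11. Ori, A. - Class. Quantum Grav. \underline{7}, 985 (1990).

12. Choquet-Bruhat, Y.; Friedrich, H. - Class. Quantum Grav. \underline{23},
5941 (2006); gr-qc/0605096.

13. Poisson, E.; Israel, W. - Phys. Rev. D \underline{41}, 1796 (1990).

\end{document}
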